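\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{examp}{Example}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\M{\mathcal{M}}

\title{Global rigidity and the continuum limit\\ of periodic pseudo-triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large deformations of periodic pointed pseudo-triangulations when no periodicity is imposed on the deformation. Any placement of the infinite framework which keeps the bar lengths, and keeps the faces uniformly pseudo-triangular, is periodic and lies on the expansive path. Large finite pieces have many more deformations. We show that their macroscopic limits are exactly the solutions of a nonlinear Beltrami equation determined by the framework, and that every solution is approximated without stretching any bar. Both results come from an inequality for the signed area of the difference of two pseudo-triangles.
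\end{abstract}

\section{Introduction}

The proof by Rodin and Sullivan that circle packings approximate conformal maps rests on a rigidity statement in which periodicity is the conclusion.

\medskip\noindent
{\bf Rodin--Sullivan Theorem \cite{RS}.}
{\em An infinite planar circle packing with the tangency pattern of the regular hexagonal packing is itself regular.}

\medskip\noindent
In the deformation theory of crystalline frameworks \cite{BS10}, periodicity is a hypothesis. Within that theory, Borcea and Streinu \cite{BS} used a periodic form of Maxwell's lifting theorem to show that a periodic pointed pseudo-triangulation is a mechanism with one degree of freedom. They proved that its motion is expansive, hence auxetic, and that passing to a sublattice of finite index creates no new local deformations.

This leaves the asymptotic behavior of the framework undecided. The neighborhood in which the last statement holds might shrink as the index grows, and it says nothing about distant or aperiodic placements. Moreover, a physical specimen is finite, has many degrees of freedom, and is under no obligation to move periodically.

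\paragraph{\bf Our results.}
Call a placement {\em admissible} if it maps every face to a positively oriented pseudo-triangle with the same three corners as before. Call it {\em uniformly admissible} if, in addition, the angles stay away from $0$, $\pi$ and $2\pi$. The placement need not be periodic, close to the original one, or globally non-crossing.

\medskip\noindent
{\bf Main Theorem.}
{\em Let $p$ be a periodic pointed pseudo-triangulation with period lattice $\Gamma\subset\C$.

\smallskip\noindent
{\rm (A)} Every uniformly admissible placement of the infinite graph with the bar lengths of $p$ is $\Gamma$-periodic. Up to rigid motions, these placements form a single open arc, the expansive path through $p$.

\smallskip\noindent
{\rm (B)} There are an interval $(s_-,s_+)$ and a real analytic function $\mu$ from it to the unit disc, both determined by this arc, with the following property. The macroscopic limits of uniformly admissible placements of finite pieces, with elastic energy tending to zero, are smooth solutions of
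\begin{equation}\label{beltrami}
u_{\bar z}=\mu(|u_z|)\,u_z,\qquad s_-<|u_z|<s_+ .
\end{equation}
Conversely, on compact subsets of a simply connected domain, every smooth solution is a uniform limit of admissible placements in which all bars have exactly their original lengths.}

\medskip\noindent
Theorem~\ref{limit} gives the precise form of (B). For the twisted Kagome framework, $\mu=0$ and the limits are conformal maps. Thus each periodic pseudo-triangulation carries a discrete version of a nonlinear elliptic function theory, with a Liouville theorem and an approximation theorem.

\paragraph{\bf Ultrarigidity.}
Rigidity under all relaxations of finite index is studied in \cite{BS,MT}, mainly at the infinitesimal level. Once periodicity is dropped altogether, infinite frameworks can behave in complicated ways \cite{OP}. Part (A) shows that, for pseudo-triangulations, a neighborhood independent of the index exists, and identifies it. It also shows that a {\em single} extra bar makes the infinite framework rigid among uniformly admissible placements.

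\paragraph{\bf Soft modes of auxetic mechanisms.}
The soft deformations of a metamaterial with one mechanism are expected to be slow modulations of that mechanism. This picture was developed for the twisted Kagome lattice in \cite{SSML}, for dilational materials in \cite{CCHR}, and for planar kirigami in \cite{ZNCTP}, where auxetic behavior is linked to ellipticity. The rigorous nonlinear results known to us concern particular dilational patterns: checkerboards \cite{DEK}, and the Kagome lattice, rotating squares and some relatives \cite{LK}. Those models do not impose our restriction on angles, so (B) does not contain their results. On the other hand, (B) applies to every periodic pseudo-triangulation, whatever its combinatorics and anisotropy, and it produces exact motions of the linkage.

\paragraph{\bf The area inequality.}
If two pseudo-triangles have the same corners and bar lengths, then their {\em difference} is a polygon of positive signed area, comparable to its squared size. The two need not be close to each other. Since signed area is a boundary term, this controls a placement from far away.

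Several ingredients have a history. Area as a quadratic form on polygons with prescribed directions is studied in \cite{BG}, and its definiteness in our situation is the polygonal counterpart of a known fact about projective hedgehogs \cite{MM}. Comparing isometric frameworks by averaging is classical; here we average the directions of the bars rather than the positions of the joints. Our count of sign changes follows Cauchy, and related counts for pseudo-triangulations appear in \cite{ORSSSW}. The use of an inequality $\det(L'-L)\ge c|L'-L|^2$ for compactness and regularity is due to \v Sver\'ak \cite{Sv}, and the decay estimate is Widman's hole-filling argument \cite{W}.

\paragraph{\bf Organization of the paper.}
Section~\ref{sec:area} proves the area inequality. Section~\ref{sec:periodic} finds all periodic admissible placements, and Section~\ref{sec:liouville} removes the periodicity assumption, which gives (A). Part (B) is proved in Section~\ref{sec:limit}. Section~\ref{sec:appl} returns to ultrarigidity and auxetic behavior.

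\section{Pseudo-triangles and signed area}\label{sec:area}

We identify $\R^2$ with $\C$ and put $\det(a,b)={\rm Im}(\bar ab)$. A {\em polygon} is a cyclic sequence of edge vectors $z=(z_1,\dots,z_k)$ with sum zero. Its signed area and its norm are given by
$$A(z)=\tfrac12\sum_{i<j}\det(z_i,z_j),\qquad |z|^2=\sum_j|z_j|^2 .$$

\paragraph{\bf Pseudo-triangles.}
Suppose that the edges are non-zero. The angle $\alpha_j\in[0,2\pi)$ between $z_j$ and $z_{j+1}$ is defined by $\arg z_{j+1}-\arg z_j\equiv\pi-\alpha_j$. We call $z$ a {\em pseudo-triangle} if its angles add up to $(k-2)\pi$, three of them lie in $(0,\pi)$, and the others lie in $(\pi,2\pi)$. The former are the {\em corners} and the latter are the {\em reflex} angles.

The {\em gap} at an angle is $\alpha_j$ for a corner and $\alpha_j-\pi$ for a reflex angle. The gaps are positive and add up to $\pi$. The pseudo-triangle is {\em $\varepsilon$-fat} if all gaps are at least $\varepsilon$.

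\paragraph{\bf Fans.}
A {\em fan} is a sequence of unit vectors $u_j=e^{-i\varphi_j}$ with
$$\varphi_1<\dots<\varphi_k<\varphi_{k+1}=\varphi_1+\pi,\qquad k\ge3 .$$
Its gaps are the differences $\varphi_{j+1}-\varphi_j$. If we walk around a pseudo-triangle and reverse the edge direction after each corner, the direction turns clockwise by the gap at every vertex. Hence
\begin{equation}\label{fan}
z_j=\sigma_j|z_j|\,u_j
\end{equation}
for a fan with the same gaps as $z$. Here $\sigma_1=1$, and the sign $\sigma_j$ changes exactly at the corners.

Throughout, $c$ and $C$ denote positive constants, which may change from line to line. In this section they depend only on $\varepsilon$.

\begin{lem}\label{fanlemma}
Let $(u_j)$ be a fan with gaps at least $\varepsilon$, and let $x_1,\dots,x_k$ be real.

{\rm (i)} If $\sum x_ju_j=0$ and $x\ne0$, then the sequence extended by $x_{j+k}=-x_j$ changes sign at least three times in every $k$ steps, zeros being skipped.

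{\rm (ii)} Every polygon of the form $w_j=x_ju_j+y_j$, with $y_j\in\C$, satisfies
$A(w)\ge c|w|^2-C|y|^2$.
\end{lem}

\begin{proof}
(i) The number of sign changes is odd. If it were one, all non-zero vectors $x_ju_j$ would lie in an open half-plane.

(ii) First let $y=0$, and put
$$H(\varphi)=\sum_{j:\ \varphi_j<\varphi}x_j\sin(\varphi-\varphi_j).$$
Since the polygon closes, $H$ vanishes outside $[\varphi_1,\varphi_k]$. As a distribution, $H''+H=\sum x_j\delta_{\varphi_j}$. From $\det(u_i,u_j)=-\sin(\varphi_j-\varphi_i)$ we get
$$2A(w)=-\sum_j x_jH(\varphi_j)=\int (H'^2-H^2).$$
The interval $[\varphi_1,\varphi_k]$ is shorter than $\pi$. By Wirtinger's inequality the integral is positive unless $H=0$, that is, unless $x=0$. We have $k\le\pi/\varepsilon$, and for each $k$ the pairs consisting of a fan with gaps at least $\varepsilon$ and a unit vector $x$ with $\sum x_ju_j=0$ form a compact set. Hence $A(w)\ge c|w|^2$.

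In general $\sum x_ju_j=-\sum y_j$. Changing $x_1$ and $x_2$ by at most $C|y|$, we obtain a closed polygon $\tilde w$ of the previous kind with $|w-\tilde w|\le C|y|$. As $A$ is quadratic, $A(w)\ge c|\tilde w|^2-C|y|(|\tilde w|+|y|)$, which gives the claim.
\end{proof}

\noindent
{\bf Comment.} Our pseudo-triangles are simple polygons, so the definition agrees with the usual one. Indeed, a double point would split $z$ into two closed loops. One of them would pass through at most one corner, and by (\ref{fan}) its edge vectors would lie in an open half-plane.

\begin{prop}[Area inequality]\label{areaineq}
Let $z$ and $z'$ be $\varepsilon$-fat pseudo-triangles with $k$ edges and with corners at the same positions. Then
$$A(z'-z)\ \ge\ c\,|z'-z|^2-C\sum_j(|z'_j|-|z_j|)^2 .$$
\end{prop}

\begin{proof}
Write both polygons as in (\ref{fan}), with the same signs. Put $\psi_j=(\varphi_j+\varphi'_j)/2$ and $\omega_j=\varphi_j-\varphi'_j$. The vectors $ie^{-i\psi_j}$ form a fan whose gaps are averages of the given ones, hence at least $\varepsilon$. Now
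$$z'_j-z_j=2\sigma_j|z_j|\sin(\omega_j/2)\; ie^{-i\psi_j}+\sigma_j(|z'_j|-|z_j|)\,u'_j ,$$
and Lemma~\ref{fanlemma}(ii) applies.
\end{proof}

When the lengths agree, the same calculation gives, for every real $t$,
\begin{equation}\label{pencil}
z'_j-e^{it}z_j=2ie^{it/2}\,x_j(t)\,e^{-i\psi_j},\qquad x_j(t)=\sigma_j|z_j|\sin\frac{\omega_j-t}{2}.
\end{equation}
Here $\omega_j$ is the angle by which the $j$-th bar has been rotated.

\section{Periodic placements}\label{sec:periodic}

\paragraph{\bf The framework.}
We fix a periodic pointed pseudo-triangulation $(G,p)$. This is a connected non-crossing framework, invariant under a lattice of translations $\Gamma\subset\C$, with finitely many vertex and edge orbits. All its faces are pseudo-triangles, and each vertex has exactly one reflex angle. We write $v+\gamma$ for the translate of a vertex, and similarly for edges and faces. We scale so that $\C/\Gamma$ has unit area.

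Let $n$, $m$ and $n^*$ be the numbers of vertex, edge and face orbits. Counting corners gives $2m-n=3n^*$, and Euler's formula then gives $m=2n$, as in \cite{BS}. The length of the bar $e$ in $p$ is denoted by $\ell_e$. From now on, constants may also depend on $p$.

For a map $X$ from vertices to $\C$ and an oriented edge $e=(v,v')$, put $X_e=X(v')-X(v)$. The counterclockwise boundary of a face $f$ is mapped by $X$ to a polygon $X_f$. A placement $q$ of a set of faces is {\em admissible} if each $q_f$ is a pseudo-triangle with the same corners as $p_f$. It is {\em $\varepsilon$-admissible} if all $q_f$ are also $\varepsilon$-fat, and {\em uniformly admissible} if this holds for some $\varepsilon>0$. It is {\em isometric} if $|q_e|=\ell_e$ for all its edges.

\paragraph{\bf Area and lattice.}
The map $X$ is {\em periodic} if $X(v+\gamma)-X(v)=L_X\gamma$ for a real linear map $L_X$ and all $v$ and $\gamma$. Extending $X$ piecewise linearly and integrating its Jacobian over the torus, we obtain
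\begin{equation}\label{det}
\sum_{f \bmod \Gamma}A(X_f)=\det L_X .
\end{equation}

A periodic admissible placement $q$ is again a periodic pointed pseudo-triangulation. Indeed, $\det L_q>0$ by (\ref{det}). The angle sum at each vertex is a positive multiple of $2\pi$, and the total over all vertex orbits is the same as for $p$. So each sum equals $2\pi$. The induced map of tori is then a local homeomorphism which is bijective on fundamental groups, hence a homeomorphism.

Let $\widetilde\M$ be the set of isometric periodic admissible placements modulo translations, and let $\M$ be its quotient by rotations.

\begin{prop}\label{surface}
$\widetilde\M$ is a real analytic surface, and $\det L_X>0$ for each of its non-zero tangent vectors $X$. If $q,q'\in\widetilde\M$ are $\varepsilon$-admissible, then
\begin{equation}\label{elliptic}
\det(L_{q'}-L_q)\ \ge\ c\sum_{e\bmod\Gamma}|q'_e-q_e|^2\ \ge\ c'\,|L_{q'}-L_q|^2 .
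\end{equation}
\end{prop}

\begin{proof}
The first inequality follows from (\ref{det}) and Proposition~\ref{areaineq}. The second holds because periods are sums of edge vectors.

An infinitesimal periodic motion $X$ of $q$ has $X_e\in i\R\, q_e$. By Lemma~\ref{fanlemma} and (\ref{det}), $\det L_X>0$ unless $X$ is a translation. The determinant is a quadratic form of signature $(2,2)$, so these motions form a space of dimension at most two modulo translations. There are $2n+2$ variables modulo translations and $2n$ length equations. Hence the equations are independent.
\end{proof}

\paragraph{\bf Comparing two placements.}
To show that $\M$ is connected, we first prove that any two of its elements are comparable.

\begin{lem}\label{order}
For any $q,q'\in\M$, either every corner of $q'$ is at least as large as the same corner of $q$, or every corner is at most as large.
\end{lem}

\begin{proof}
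Let $\delta_a\in(-\pi,\pi)$ be the change of the angle $a$ from $q$ to $q'$. Call $a$ {\em fixed} if $\delta_a=0$, and {\em moving} otherwise. For a moving angle, put $o(a)={\rm sgn}\,\delta_a$ if $a$ is a corner and $o(a)=-{\rm sgn}\,\delta_a$ if it is reflex. We may assume that some angle moves, and we must show that $o$ is constant.

Each bar $e$ is rotated by some $\rho_e\in\R/2\pi\mathbb Z$. The rotations of the two bars of $a$ are the ends of an arc $I_a$ of length $|\delta_a|$. For $t$ different from all $\rho_e$, say that a corner $a$ is {\em marked} if $t\notin I_a$, and that a reflex angle $a$ is marked if $t\in I_a$.

The marked angles of a face are the sign changes of the sequence $x_j(t)$ in (\ref{pencil}). By Lemma~\ref{fanlemma}(i), each face has at least three. Around a vertex, an even number of the arcs $I_a$ contain $t$. So if the reflex angle is marked, some corner there is not, and a vertex of degree $d$ has at most $d-1$ marked angles. Since $3n^*=2m-n$, both bounds are attained everywhere, for every such $t$.

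\medskip\noindent
{\em Vertices.} Equality at a vertex means that $t$ lies in as many corner arcs as reflex arcs. Integrating over $t$, we find
$$\sum_{\rm corners}|\delta_a|=|\delta_{\rm reflex}|=\Big|\sum_{\rm corners}\delta_a\Big| .$$
Hence $o$ is constant on the moving angles at the vertex.

\medskip\noindent
{\em Faces.} The moving angles cut the boundary of a face into blocks of bars with a common rotation. Consider a block with rotation $\rho$, preceded by the angle $a$ and followed by the angle $b$. As $t$ increases through $\rho$, the numbers $x_j(t)$ change sign on this block. The preceding block has rotation $\rho+\delta_a$ and the following one has rotation $\rho-\delta_b$. Therefore the number of marks at $a$ and $b$ changes by $o(b)-o(a)$.

If $o$ is not constant on the face, this change is $-2$ for some block. Take the signs of the $x_j(t)$ just before $\rho$, and reverse them on that block alone. The resulting sequence has only one sign change. It agrees in sign with all non-zero entries of $x(\rho)$, and $x(\rho)\neq0$. This contradicts Lemma~\ref{fanlemma}(i).

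\medskip\noindent
{\em Connectivity.} Consider the medial graph on the torus. Its nodes are the bars, its links are the angles, and its regions are the vertices and faces of $G$. Along a simple cycle of fixed links all bars have the same rotation $t$. So $X=q'-e^{it}q$ has $X_e=0$ on these bars.

If the cycle were non-contractible, $L_X$ would be singular. By (\ref{elliptic}), no angle would move. Thus the cycle bounds a disc. The areas $A(X_f)$ of the faces in this disc add up to zero, because $X_e=0$ on the boundary of their union. By Proposition~\ref{areaineq}, $X$ is constant on each of these faces. So all links in the disc are fixed.

It follows that all moving links lie in one component of the complement of the fixed links. Any two of them are joined by a chain of moving links in which consecutive ones share a vertex or a face of $G$. Hence $o$ is constant.
\end{proof}

\begin{theorem}\label{arc}
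The space $\M$ is an open arc. It has an analytic parametrization by placements $p_s$, $s\in(s_-,s_+)$, such that $p_1=p$ and
$$L_{p_s}z=s\,\big(z+\mu(s)\bar z\big),\qquad |\mu(s)|<1 .$$
\end{theorem}

\begin{proof}
By Proposition~\ref{surface}, $\M$ is a one-dimensional manifold. Let $\tau(q)$ be the sum of the corners of $q$ modulo $\Gamma$. By Lemma~\ref{order}, $\tau$ is injective and every corner is a non-decreasing function of $\tau$. Thus $\tau$ maps the components of $\M$ onto disjoint open intervals.

Let $\tau(q)<\tau(q')$. If $\tau(q)\le\tau(q'')\le\tau(q')$, then every gap of $q''$ lies between the corresponding gaps of $q$ and $q'$. So these placements $q''$ form a compact set. The image of $\tau$ therefore meets $[\tau(q),\tau(q')]$ in a set which is both open and closed there. This proves that $\M$ is connected.

Write $L_qz=az+b\bar z$, so that $\det L_q=|a|^2-|b|^2>0$. By Proposition~\ref{surface}, the map $q\mapsto a$ is an injective immersion of $\widetilde\M$ into $\C\setminus\{0\}$. It commutes with rotations, so its image is an open annulus $s_-<|a|<s_+$. Let $p_s$ be the placement with $a=s$, and put $\mu(s)=b/s$.
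\end{proof}

This defines the data in (\ref{beltrami}). That equation says precisely that the derivative $Du$ belongs everywhere to the set $K=\{L_q: q\in\widetilde\M\}$.

\section{Rigidity without periodicity}\label{sec:liouville}

Fix a basis of $\Gamma$, with the corresponding maximum norm $\|\gamma\|$, and fix representatives for the face orbits. For an integer $r\ge1$, let $D_r$ consist of their translates by all $\gamma$ with $\|\gamma\|\le r$. There is an integer $\kappa\ge1$ such that the translations belonging to adjacent faces differ by at most $\kappa$ in norm.

\begin{lem}\label{estimates}
Let $X$ be a map on vertices and let $y_f\ge0$ be numbers such that
\begin{equation}\label{qr}
A(X_f)\ge c_0|X_f|^2-y_f
\end{equation}
for all faces of $D_{R}$. Put $E(r)=\sum_{f\in D_r}|X_f|^2$ and $Y(r)=\sum_{f\in D_r}y_f$. There are $C$ and $\nu\in(0,1)$, depending only on $G$ and $c_0$, such that
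\begin{align}
E(r)&\le Cr^{-2}\sum_{v\in D_{2r}}|X(v)|^2+C\,Y(2r) &&\text{for } 2r\le R,\label{cacc}\\
E(r)&\le C(r/R)^{2\nu}E(R)+Cr^{2\nu}\max_{j\le R}\,j^{-2\nu}Y(j) &&\text{for } r\le R.\label{decay}
\end{align}
\end{lem}

\begin{proof}
For (\ref{cacc}), choose a function $\chi$ on faces, with values in $[0,1]$, which equals $1$ on $D_r$, vanishes outside $D_{2r}$, and changes by at most $\kappa/r$ between adjacent faces. For an edge $e=(v,v')$, let $\chi_e^+$ and $\chi_e^-$ be its values on the left and on the right. The shoelace formula gives
$$\sum_f\chi_f^2A(X_f)=\tfrac12\sum_e\big((\chi_e^+)^2-(\chi_e^-)^2\big)\det(X(v),X_e)
\le\frac Cr\Big(\sum_{v\in D_{2r}}|X(v)|^2\Big)^{1/2}\Big(\sum_f\chi_f^2|X_f|^2\Big)^{1/2}.$$
Bounding the left side from below by (\ref{qr}) and absorbing the last factor, we obtain (\ref{cacc}).

For (\ref{decay}), note that $\sum_{f\in D_j}A(X_f)$ is the signed area of the image of the boundary of $D_j$. This boundary is a union of closed walks, so the area is at most the square of the total length of its image. The boundary has at most $Cj$ edges, and each belongs to a face of $D_j\setminus D_{j-\kappa}$. By the Cauchy--Schwarz inequality,
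$$c_0E(j)\le Cj\,\big(E(j)-E(j-\kappa)\big)+Y(j).$$
If $\kappa\le r\le R/3$, some $j\in(2r,3r]$ has $E(j)-E(j-\kappa)\le\kappa\,(E(3r)-E(r))/r$. Hence $E(r)\le C(E(3r)-E(r))+CY(3r)$, that is,
$$E(r)\le\lambda E(3r)+CY(3r)\qquad\text{with a constant }\lambda<1 .$$
Choose $\nu\in(0,1)$ with $9^{\nu}\lambda<1$ and iterate. The values $r<\kappa$ only affect the constant.
\end{proof}

The idea is now to compare a placement with its own translates.

\begin{theorem}\label{liouville}
Let $q$ be an isometric $\varepsilon$-admissible placement of $D_R$, with $R$ large. For every edge $e$ of $D_1$ and each of the two generators $\gamma$ of $\Gamma$,
$$|q_{e+\gamma}-q_e|\le CR^{-\nu},$$
where $C$ and $\nu>0$ depend only on $p$ and $\varepsilon$. In particular, an isometric uniformly admissible placement of the whole graph is periodic.
\end{theorem}

\begin{proof}
Put $X(v)=q(v+\gamma)-q(v)$. The vertices $v$ and $v+\gamma$ are joined by a path of bounded length. Hence $|X|\le C$ on $D_{2r}$, where $r=\lfloor R/4\rfloor$.

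For each face, $X_f=q_{f+\gamma}-q_f$ is a difference of $\varepsilon$-fat pseudo-triangles with the same corners and lengths. By Proposition~\ref{areaineq}, condition (\ref{qr}) holds with $y_f=0$. Now (\ref{cacc}) gives $E(r)\le C$, and then (\ref{decay}) gives $E(1)\le Cr^{-2\nu}$.

For a placement of the whole graph, we let $R\to\infty$ around each cell. Then $X_e=0$ for all edges, so $X$ is constant.
\end{proof}

Theorems~\ref{arc} and~\ref{liouville} prove part (A) of the Main Theorem. That the arc is an expansive path is the theorem of Borcea and Streinu \cite{BS}: the periodic motion of a periodic pointed pseudo-triangulation, followed in the proper sense, decreases no distance between vertices for as long as the framework remains a pseudo-triangulation.

\medskip\noindent
{\bf Comment.} An infinitesimal motion of $p$ satisfies (\ref{qr}) with $y_f=0$, by Lemma~\ref{fanlemma}. The same proof thus shows that every bounded infinitesimal motion is a translation. In particular, there are no zero modes with a non-trivial Bloch phase, rational or not.

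\section{The continuum limit}\label{sec:limit}

Let $\Omega\subset\C$ be a bounded connected open set. For $h>0$, let $G_h(\Omega)$ consist of the faces $f$ with $h\,p(f)\subset\Omega$. We think of it as a specimen of shape $\Omega$ with cells of size $h$. The {\em elastic energy} of a placement $q$ of $G_h(\Omega)$ is
$$\mathcal E_h(q)=h^2\sum_e(|q_e|-\ell_e)^2 .$$

Fix a vertex $v_0$ and normalize all $p_s$ by $p_s(v_0)=0$. The {\em macroscopic map} $u_h$ of $q$ is given by $u_h(h\gamma)=h\,q(v_0+\gamma)$ and by linear interpolation on a periodic triangulation of $\Gamma$, scaled by $h$. It is defined on any given compact subset of $\Omega$ once $h$ is small.

\begin{theorem}\label{limit}
{\rm (i)} Fix $\varepsilon>0$. For a sequence $h\to0$, let $q_h$ be $\varepsilon$-admissible placements of $G_h(\Omega)$ with $\mathcal E_h(q_h)\to0$. After translations, a subsequence of the maps $u_h$ converges in $H^1_{\rm loc}(\Omega)$ to a smooth solution of (\ref{beltrami}).

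{\rm (ii)} Let $\Omega$ be simply connected, let $u$ be a smooth solution of (\ref{beltrami}) on $\Omega$, and let $\Omega'$ be a connected open set with compact closure in $\Omega$. There are $\varepsilon,\nu>0$ such that, for all small $h$, the piece $G_h(\Omega')$ has an isometric $\varepsilon$-admissible placement with $|u_h-u|\le Ch^{\nu}$.
\end{theorem}

Constants in this section may depend on the domains and, in (ii), on $u$. They never depend on $h$.

\paragraph{\bf From frameworks to the equation.}
We prove (i). Let $Z_h$ be the step function, with values in $\C^m$, whose value on the lattice cell at $h\gamma$ lists the vectors $(q_h)_{e+\gamma}$ for a fixed set of edge representatives $e$. Since the energy is bounded, $Z_h$ is bounded in $L^2_{\rm loc}$. We show that it is precompact there.

Near a given point of $\Omega$, take a translate of $D_{4r}$ inside $G_h(\Omega)$, with $r$ comparable to $1/h$. For $\|\gamma\|\le r$, put $X(v)=q_h(v+\gamma)-q_h(v)$. This is a sum of $O(\|\gamma\|)$ edge vectors along a path which follows the segment from $p(v)$ to $p(v)+\gamma$. Choosing these paths periodically, we get
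$$\sum_{v\in D_{2r}}|X(v)|^2\le C\|\gamma\|^2r^2 .$$
By Proposition~\ref{areaineq}, condition (\ref{qr}) holds with $Y(2r)\le Ch^{-2}\mathcal E_h(q_h)$. So (\ref{cacc}) gives
$$h^2E(r)\le C(h\|\gamma\|)^2+C\,\mathcal E_h(q_h).$$
Thus, in the $L^2$ norm on a fixed neighborhood of the given point, all small vectors $x$ satisfy
$$\|Z_h(\cdot+x)-Z_h\|\le C\big(|x|+h+\mathcal E_h(q_h)^{1/2}\big).$$
By the Kolmogorov--Riesz theorem, a subsequence converges to some $Z$ in $L^2_{\rm loc}$.

For each fixed $\gamma$, the functions $Z_h(\cdot+h\gamma)$ have the same limit. After passing to a further subsequence, they all converge almost everywhere. The closure of each face, the bounds on its gaps and the bar lengths then pass to the limit. Hence, for almost every $x$, the vectors $Z(x)$ are the edge vectors of an $\varepsilon$-admissible placement $q_x\in\widetilde\M$. The differences which define $Du_h$ are fixed finite sums of edge vectors, so $Du_h\to L_{q_x}$ in $L^2_{\rm loc}$. After translations, $u_h$ converges in $H^1_{\rm loc}$ to a map $u$ whose derivative lies almost everywhere in a compact part of $K$.

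Smoothness follows by the standard argument for elliptic inclusions \cite{Sv,AIM}. By (\ref{elliptic}), the difference quotients of $u$ are quasiregular with uniformly bounded distortion, and they are locally uniformly bounded. By Morrey's estimate they are locally uniformly H\"older continuous, and so is $Du$. The function $a\mapsto\mu(|a|)a$ is analytic, and its derivative has norm less than one by Proposition~\ref{surface}. So (\ref{beltrami}) is an elliptic system, and Schauder theory gives $u\in C^\infty$. \qed

\paragraph{\bf From the equation to frameworks.}
We prove (ii) by building an approximate placement and then correcting its bar lengths.

\medskip\noindent
{\em The approximate placement.}
Write $u_z=se^{i\theta}$, with smooth real functions $s$ and $\theta$ on $\Omega$. For vertex representatives $v$, including $v_0$, put
$$q^0(v+\gamma)=h^{-1}u(h\gamma)+e^{i\theta(h\gamma)}\,p_{s(h\gamma)}(v).$$
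Let $x_e$ be $h$ times the midpoint of the bar $e$ in $p$. Since $Du=e^{i\theta}L_{p_s}$, Taylor's formula gives, on the edges of $G_h(\Omega')$,
\begin{equation}\label{approx}
q^0_e=\ell_eU_e+\beta_e,\qquad U_e=e^{i\theta(x_e)}\,(p_{s(x_e)})_e/\ell_e,\qquad |\beta_e|\le Ch .
\end{equation}

We extend these data to a large torus. Multiply $s-1$ and $\theta$ by a smooth cutoff function with values in $[0,1]$, which equals $1$ near $\overline{\Omega'}$ and has compact support in $\Omega$. Choose an integer $N$ comparable to $1/h$ so that $\Omega$ fits well inside a fundamental parallelogram of $hN\Gamma$, and extend the modified functions periodically. Formula (\ref{approx}) now defines $N\Gamma$-periodic unit vectors $U_e$ on all edges. Extend $\beta$ periodically, with value zero on the remaining edges.

The $U_e$ need not be the edge directions of any placement. On each face, however, they differ by $O(h)$ from the directions in a rotated copy of some $p_s$, with $s$ in a fixed compact interval. So, for small $h$, they form up to signs a fan whose gaps are bounded below independently of $h$.

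\medskip\noindent
{\em The linear problem.}
Let $\mathcal X$ be the real vector space of maps $X$ on all vertices such that $X(v_0)=0$ and, for some $b\in\C$,
$$X(v+\gamma)-X(v)=b\bar\gamma\qquad\text{for all }v\text{ and all }\gamma\in N\Gamma .$$
Its dimension is $2nN^2$, which is the number of edges modulo $N\Gamma$. Define $(TX)_e=\langle U_e,X_e\rangle$, using the Euclidean inner product. The vector $X_e$ is a real multiple of $iU_e$ plus $(TX)_eU_e$. By Lemma~\ref{fanlemma}(ii), condition (\ref{qr}) holds with $y_f=C\sum_{e\in f}(TX)_e^2$.

By (\ref{det}), applied to $N\Gamma$, the areas $A(X_f)$ add up to $-N^2|b|^2\le0$ over the torus. Therefore
\begin{equation}\label{coercive}
\sum_{e\bmod N\Gamma}|X_e|^2\le C\sum_{e\bmod N\Gamma}(TX)_e^2 .
\end{equation}
Thus $T$ is injective, and hence invertible.

We need a norm which controls each bar separately. With $\nu$ from Lemma~\ref{estimates}, define, for $N\Gamma$-periodic functions $g$ on edges,
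$$\|g\|_*=\max_{\gamma\in\Gamma}\ \max_{1\le r\le N}\ r^{-\nu}\Big(\sum_{f\in D_r+\gamma}\ \sum_{e\in f}|g_e|^2\Big)^{1/2}.$$
For $X\in\mathcal X$, let $\|X\|_*$ be the norm of the function $e\mapsto X_e$. Then
$$|g_e|\le\|g\|_*,\qquad \|gg'\|_*\le\|g\|_*\|g'\|_*,\qquad \|\beta\|_*\le ChN^{1-\nu}\le Ch^\nu .$$
By (\ref{coercive}), $E(N)\le CN^{2\nu}\|TX\|_*^2$ around every cell. Inserting this in (\ref{decay}), with $R=N$, we obtain
\begin{equation}\label{inverse}
\|X\|_*\le C\,\|TX\|_* .
\end{equation}

\medskip\noindent
{\em The correction.}
The equations $|\ell_eU_e+\beta_e+X_e|=\ell_e$ are equivalent to
$$(TX)_e=-\langle U_e,\beta_e\rangle-\frac{|\beta_e+X_e|^2}{2\ell_e}.$$
Let $\Phi(X)$ be the result of applying $T^{-1}$ to the right side. By (\ref{inverse}),
\begin{align*}
\|\Phi(X)\|_*&\le Ch^\nu+C\|X\|_*^2,\\
\|\Phi(X)-\Phi(X')\|_*&\le C\big(h^\nu+\|X\|_*+\|X'\|_*\big)\|X-X'\|_* .
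\end{align*}
For small $h$, the map $\Phi$ is a contraction of a ball of radius $2Ch^\nu$. Let $X$ be its fixed point.

The placement $q=q^0+X$ of $G_h(\Omega')$ is isometric. Its edge vectors are within $O(h^\nu)$ of $\ell_eU_e$, so it is $\varepsilon$-admissible for a fixed $\varepsilon$. Each of its vertices is joined to $v_0$ by a path in $G$ with $O(1/h)$ edges. Hence $h|X(v)|\le Ch^\nu$, which gives $|u_h-u|\le Ch^\nu$. \qed

\medskip\noindent
This completes the proof of the Main Theorem.

\section{Ultrarigidity and auxetic behavior}\label{sec:appl}

In \cite{BS}, ultrarigid frameworks are obtained by adding a whole orbit of bars to a periodic pseudo-triangulation. Among uniformly admissible placements, one bar is enough and the conclusion is global.

\begin{cor}\label{onebar}
Let $v$ and $w$ be vertices whose distance is not constant along the arc $\M$. Up to rigid motions, $p$ is the only isometric uniformly admissible placement of $G$ in which this distance equals $|p(v)-p(w)|$.
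\end{cor}

\begin{proof}
By part (A), any such placement is congruent to some $p_s$. The squared distance is analytic in $s$, monotone by expansiveness, and not constant. It is therefore strictly monotone.
\end{proof}

\noindent
{\bf Comment.} An admissible placement which is periodic under a sublattice of finite index is automatically uniformly admissible. So is every placement whose edge vectors are all within a fixed small distance of those of $p$. The corollary therefore gives rigidity in a neighborhood which is the same for all relaxations of periodicity.

\medskip
Expansive paths are auxetic \cite{BS}. For pseudo-triangulations, the area inequality shows that no macroscopic direction can keep its length.

\begin{cor}
For $s\ne s'$, the two singular values of $L_{p_{s'}}L_{p_s}^{-1}$ are both greater than $1$ or both less than $1$.
\end{cor}

\begin{proof}
Call this map $S$, and its singular values $\lambda_1$ and $\lambda_2$. By (\ref{elliptic}), $\det(S-Q)>0$ for every rotation $Q$. Since $\det S>0$, the minimum of this determinant over $Q$ is $(\lambda_1-1)(\lambda_2-1)$.
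\end{proof}

\begin{examp}{\bf (The twisted Kagome framework)}
\rm As computed in \cite{BS}, the Kagome framework with twist angle $\vartheta\in(0,\pi)$ is a pseudo-triangulation for $\pi/3<\vartheta<2\pi/3$, and its lattice is similar to the standard one with ratio $\cos(\vartheta/2)$. Take $p$ at a twist $\vartheta_0$ in this range. Then $\mu=0$, and (\ref{beltrami}) says that $u$ is holomorphic with
$$\tfrac12<\cos(\vartheta_0/2)\,|u'|<\tfrac{\sqrt3}{2}.$$
By Theorem~\ref{limit}, every such map on a simply connected domain is a locally uniform limit of configurations of exactly rigid hinged triangles. Part (A) is the discrete counterpart of the fact that an entire function with bounded derivative is affine.
\end{examp}

\medskip\noindent
{\bf In conclusion,} the expansive mechanism governs all deformations of a periodic pseudo-triangulation which keep its faces uniformly pseudo-triangular. The infinite framework must follow it exactly, and a large specimen follows it cell by cell, as prescribed by (\ref{beltrami}). Our results say nothing about placements in which a face has changed its corners. We also do not know whether the uniform bound on the gaps can be dropped in part (A).

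\end{document}
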